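\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,microtype}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0.3ex,parsep=0ex}
\usepackage[hidelinks]{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Region Intersection Graphs are Coarse Minors of their Hosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davies and, independently, Chang, Conroy, Tan and Zheng proved that string graphs are quasi-isometric to planar graphs. We show that every string graph has a partition into parts of bounded weak diameter whose quotient is planar. More generally, every region intersection graph over a $K_t$-minor-free graph $G$ has a partition with weak diameter $O(t^{10})$ whose quotient is a minor of $G$. This extends the quasi-isometry theorem to every proper minor-closed class. It also implies that, for bounded maximum degree, $(g,k)$-planar graphs, string graphs in a surface of Euler genus $g$, and powers of graphs of Euler genus $g$ are all contained in $Q\boxtimes K_c$, where $Q$ has Euler genus at most $g$ and $c$ is bounded. Product structure with treewidth~3 follows. For $k$-planar graphs we show that containment in such a product $Q\boxtimes K_c$ fails without a degree bound.
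\end{abstract}

How far is a graph that is drawn on a surface with crossings from a graph that is embedded in that surface? Embedded graphs are well understood. Building on the planar case by \citet{DJMMUW20}, \citet{DHHW22} described them by means of strong products\footnote{Graphs are finite and simple. The \defn{strong product} $X\boxtimes Y$ has vertex set $V(X)\times V(Y)$, and two distinct vertices are adjacent if in each coordinate they are equal or adjacent. We say that $X$ is \defn{contained} in $Y$ if $Y$ has a subgraph isomorphic to $X$. The \defn{power} $X^k$ is the graph on $V(X)$ in which distinct vertices are adjacent if their distance in $X$ is at most $k$.}.

\begin{thm}[\citealp{DHHW22}]\label{thm:surface}
For each graph $G$ of Euler genus at most $g$ there are a planar graph $J$ of treewidth at most $3$ and a path $P$ such that $G$ is contained in $J\boxtimes P\boxtimes K_{\max\{2g,3\}}$.
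\end{thm}

The same paper extends this to map graphs and to graphs with one crossing per edge. More crossings are harder to handle. A graph is \defn{$(g,k)$-planar} if it can be drawn in a surface of Euler genus at most $g$ with at most $k$ crossings on each edge and no three edges crossing at a point; it is \defn{$k$-planar} if this holds with $g=0$. \citet{DMW23} proved a product structure theorem for these graphs in which the treewidth of $J$ grows with $k$. \citet{DHSW24} reduced this treewidth to an absolute constant. Each of these results carries one particular theorem over to graphs with crossings. It would be better to remove the crossings once and for all.

A result of this kind is known in coarse graph theory, the study of graphs up to quasi-isometry\footnote{A \defn{$\lambda$-quasi-isometry} from $X$ to $Y$ is a map $\phi\colon V(X)\to V(Y)$ such that $\lambda^{-1}\dist_X(u,v)-\lambda\leq\dist_Y(\phi(u),\phi(v))\leq\lambda\dist_X(u,v)+\lambda$ for all $u,v\in V(X)$, and every vertex of $Y$ is within distance $\lambda$ of the image of $\phi$.}; see \citet{GP25} and \citet{GM26}. A \defn{string graph} in a surface is the intersection graph of a finite set of curves in that surface. As usual, the curves are assumed to have finitely many intersection points.

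\begin{thm}[\citealp{Davies25,CCTZ25}]\label{thm:davies}
There is a constant $\lambda$ such that every string graph in the plane is $\lambda$-quasi-isometric to a planar graph.
\end{thm}

A quasi-isometry may stretch an edge into a long path, so Theorem~\ref{thm:davies} does not transfer statements about subgraphs. We show that no edge needs to be stretched. On every surface, the crossings can be removed just by identifying nearby vertices\footnote{A \defn{partition} $\PP$ of a graph $X$ is a partition of $V(X)$ into non-empty \defn{parts}, which need not be connected. The \defn{quotient} $X/\PP$ is obtained by identifying each part to a single vertex and deleting loops and parallel edges. The \defn{weak diameter} of $\PP$ is the largest distance in $X$ between two vertices in the same part. Note that $X$ is contained in $Q\boxtimes K_c$ if and only if $X$ has a partition into parts of size at most $c$ whose quotient is contained in $Q$.}.

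\begin{thm}\label{thm:string}
Every string graph in a surface of Euler genus $g$ has a partition with weak diameter $O((g+1)^5)$ whose quotient has Euler genus at most $g$.
\end{thm}

Surfaces play no role in the proof, which works in the following setting of \citet{Lee17}. A graph $H$ is a \defn{region intersection graph} over a \defn{host} graph $G$ if there are non-empty connected subgraphs $(R_v:v\in V(H))$ of $G$, called \defn{regions}, such that distinct vertices $v$ and $w$ are adjacent in $H$ exactly when $R_v$ and $R_w$ share a vertex. Our main result is as follows.

\begin{thm}\label{thm:main}
For every integer $t\geq3$ there is an integer $D_t\in O(t^{10})$ such that every region intersection graph $H$ over a $K_t$-minor-free graph $G$ has a partition $\PP$ with weak diameter at most $D_t$ for which $H/\PP$ is a minor of $G$.
\end{thm}

Since the quotient is a minor of the host itself, it has every minor-closed property of the host. We give three consequences.

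First, if $\PP$ has weak diameter at most $D$, and $\bar v$ denotes the part containing $v$, then
\begin{equation}\label{eq:qi}
\dist_{H/\PP}(\bar u,\bar v)\;\leq\;\dist_H(u,v)\;\leq\;(D+1)\dist_{H/\PP}(\bar u,\bar v)+D
\end{equation}
for all $u,v\in V(H)$. So Theorem~\ref{thm:main} gives a new proof of Theorem~\ref{thm:davies}, and extends it to every proper minor-closed class. To our knowledge this extension is new.

\begin{thm}\label{thm:qi}
For every proper minor-closed class $\GG$ there is a constant $\lambda$ such that every region intersection graph over a graph in $\GG$ is $\lambda$-quasi-isometric to a graph in $\GG$.
\end{thm}

For example, these region intersection graphs have Assouad--Nagata dimension at most~2, because the graphs in $\GG$ do \citep{Distel23,Liu23}.

Second, every Lipschitz map into a minor-free graph can be replaced by a quotient map.

\begin{thm}\label{thm:lipschitz}
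Let $G$ be a $K_t$-minor-free graph, let $X$ be a graph, and let $k\geq1$ be an integer. Suppose that $\phi\colon V(X)\to V(G)$ satisfies $\dist_G(\phi(u),\phi(v))\leq k$ for every edge $uv$ of $X$. Then $X$ has a partition $\PP$ such that $X/\PP$ is a minor of $G$, and $\dist_G(\phi(u),\phi(v))\leq(k+1)D_t$ whenever $u$ and $v$ are in the same part.
\end{thm}

If $\phi$ is a $\lambda$-quasi-isometry, then the weak diameter of this partition is bounded in terms of $\lambda$ and $t$. Together with \eqref{eq:qi}, this characterises the graphs that are quasi-isometric, with bounded constants, to members of a proper minor-closed class $\GG$. They are exactly the graphs that have a partition of bounded weak diameter whose quotient is in $\GG$.

Third, in a graph of bounded degree, a set of bounded weak diameter has bounded size. This answers the opening question for such graphs.

\begin{thm}\label{thm:blowup}
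For all integers $g\geq0$ and $k,\Delta\geq1$ there is an integer $c$ such that each of the following graphs is contained in $Q\boxtimes K_c$ for some graph $Q$ of Euler genus at most $g$:
\begin{enumerate}[(a)]
\item every string graph with maximum degree at most $\Delta$ in a surface of Euler genus $g$;
\item the power $G^k$ of every graph $G$ with Euler genus at most $g$ and maximum degree at most~$\Delta$;
\item every $(g,k)$-planar graph with maximum degree at most $\Delta$.
\end{enumerate}
\end{thm}

By Theorem~\ref{thm:surface}, all these graphs are contained in $J\boxtimes P\boxtimes K_{c\max\{2g,3\}}$ for some planar graph $J$ of treewidth at most 3 and some path $P$. For powers, for $(g,k)$-planar graphs, and for string graphs with boundedly many intersections per curve, \citet{DHSW24} obtained treewidth $963\,922\,179$, and $15\,288\,899$ when $g=0$. Their result for $(g,k)$-planar graphs needs no bound on the degree. In contrast, the degree bound cannot be dropped from Theorem~\ref{thm:blowup}(c).

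\begin{thm}\label{thm:negative}
There is an integer $k$ such that, for every integer $c\geq1$, some $k$-planar graph is not contained in $Q\boxtimes K_c$ for any planar graph $Q$.
\end{thm}

\section{Proofs}

We follow the notation of \citet{Diestel}. A set of vertices is \defn{connected} if it induces a non-empty connected subgraph. Two disjoint sets of vertices are \defn{adjacent} if some edge joins them.

To prove Theorem~\ref{thm:main} we grow disjoint connected sets in $G$, called pieces, which become the branch sets of the minor. Each vertex $v$ of $H$ is eventually claimed by a piece. Until then, we reserve a walk, called a link, from $R_v$ to each piece that has claimed a neighbour of $v$. Whichever piece claims $v$ uses these links to become adjacent to those pieces. The difficulty is that links get longer each time they are cut. Lemma~\ref{lem:repair} shows that a bounded amount of growth resets their lengths.

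Two ideas come from earlier work. New pieces are placed along shortest paths, following the cop strategy of \citet{Andreae86} as used by \citet{AGGNT19} and \citet{HOQRS17}. Enlarging the younger sets whenever an older one is cut off is the idea behind the buffered cop decomposition of \citet{CCLMST24}. The links, and the way they are reset, are new. No result of these papers is needed.

Fix $t$, $G$, $H$ and the regions $(R_v:v\in V(H))$ as in Theorem~\ref{thm:main}. We may assume that $G$ is the union of the regions. Put
\[
N:=2t^2,\quad \rho:=(N+1)^2,\quad \beta:=N(2\rho+1),\quad \kappa:=\beta+2\rho+1,\quad M:=(N+1)\kappa,\quad L:=(2N+1)M.
\]
We prove the theorem with $D_t:=3L$, which is $O(t^{10})$.

The \defn{cost} of a walk in $G$ is the least $n\geq0$ such that the walk is a concatenation of $n$ walks, each contained in a region. A walk with no edge has cost 0, and a single edge has cost 1. Passing to a subwalk does not increase the cost. For $W\subseteq V(G)$ and $x,y\in W$, let $d_W(x,y)$ be the minimum cost of an $xy$-walk in $G[W]$, or $\infty$ if there is none. This function satisfies the triangle inequality, and $d_U\leq d_W$ whenever $W\subseteq U$. We extend it to sets by taking the minimum. If a walk of cost $n$ joins $R_u$ to $R_v$, then $\dist_H(u,v)\leq n+1$.

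\paragraph{Configurations and moves.}
Consider a collection of pairwise disjoint connected subsets of $V(G)$, called \defn{pieces}. A vertex of $G$ is \defn{free} if it is in no piece, and the \defn{free graph} is the subgraph of $G$ induced by the free vertices. A \defn{link} from $v\in V(H)$ to a piece $A$ is a walk in the free graph whose \defn{start} is in $R_v$ and whose \defn{end} has a neighbour in $A$.

In a \defn{configuration}, each vertex of $H$ is either unclaimed or \defn{claimed} by one piece, and some links are specified, so that:
\begin{enumerate}[(C1)]
\item if $v$ is unclaimed, then every vertex of $R_v$ is free;
\item if adjacent vertices of $H$ are claimed by distinct pieces, then these pieces are adjacent;
\item if $v$ is unclaimed, then one link is specified from $v$ to each piece that has claimed a neighbour of $v$, and no other links are specified.
\end{enumerate}
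From now on `link' means `specified link'. The \defn{territory} $T_v$ of an unclaimed vertex $v$ is the union of $R_v$ and the links from $v$. It is a connected subgraph of the free graph.

A \defn{move} is made by one piece $B$, with respect to a set $Z\subseteq V(G)$ called the \defn{zone}. Either $B$ is already a piece, or $B$ is a new piece, in which case the move begins by setting $B$ equal to a connected set of free vertices, called its \defn{seed}. In what follows, territories and links are those present just before the move. Apply the following rules until neither applies.
\begin{enumerate}[(M1)]
\item If a free vertex in $Z$ has a neighbour in $B$, then add it to $B$.
\item Suppose that $B$ meets $T_v$, and that there is a link from $v$ to a piece $A\neq B$ that is not adjacent to $B$. Choose a walk of minimum cost in $T_v$ from a vertex of $B$ to the end of this link, and add its vertices to $B$. Call this walk a \defn{bridge} to $A$.
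\end{enumerate}
During the move, each vertex of a territory is free or in $B$. So $B$ remains connected and disjoint from the other pieces. Each application of a rule enlarges $B$, so the process stops. Then $B$ claims every unclaimed vertex $v$ for which $T_v$ meets $B$, and the links from these vertices are discarded.

Finally, consider each vertex $w$ that is still unclaimed, has a newly claimed neighbour, and has no link to $B$. Choose such a neighbour $v$ and a vertex $z\in V(R_v)\cap V(R_w)$. Since $T_w$ avoids $B$, the vertex $z$ is free. Create a link from $w$ to $B$ as follows.
\begin{itemize}
\item If $R_v$ meets $B$, then follow a path in $R_v$ from $z$ to $B$, stopping just before the first vertex in $B$. This link is \defn{fresh}, and has cost at most 1.
\item Otherwise some link $\Lambda$ from $v$ meets $B$. Follow a path in $R_v$ from $z$ to the start of $\Lambda$, and continue along $\Lambda$, stopping just before the first vertex in $B$. This link is a \defn{child} of $\Lambda$. It is contained in $R_v\cup\Lambda$, and its cost exceeds that of $\Lambda$ by at most 1.
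\end{itemize}

\begin{lem}\label{lem:move}
A move by $B$ with zone $Z$ turns a configuration into a configuration. Moreover, the following hold for every link $\Lambda$ from a vertex $v$ that is present just before the move.
\begin{enumerate}[(a)]
\item If $\Lambda$ is a link to $B$ and its end is in $Z$, then $\Lambda$ is discarded.
\item If $V(R_v\cup\Lambda)\subseteq Z$, then no child of $\Lambda$ is created.
\end{enumerate}
\end{lem}

\begin{proof}
The territory of each vertex that stays unclaimed avoids $B$. This gives (C1), and together with the new links it gives (C3). Suppose that $B$ claims $v$, and a neighbour of $v$ was claimed earlier by $A\neq B$. Then there was a link from $v$ to $A$. Since (M2) no longer applies, $B$ is adjacent to $A$. This gives (C2).

In (a), the end of $\Lambda$ is in $B$ once (M1) no longer applies, so $B$ claims $v$. In (b), the graph $R_v\cup\Lambda$ is connected. So if $B$ meets $\Lambda$, then $B$ contains all of $V(R_v\cup\Lambda)$ once (M1) no longer applies. A child of $\Lambda$ is created only if $B$ meets $\Lambda$ and avoids $R_v$.
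\end{proof}

\paragraph{Families, cells and phases.}
Each piece is put into one \defn{family} when it is created. Each family $F$ has a \defn{home} $U_F\subseteq V(G)$ that contains all of its pieces. For a piece $B\in F$ with seed $S_B$, and for $x\in U_F$, let $\delta_B(x):=d_{U_F}(x,S_B)$. We maintain the following two properties for every family $F$.
\begin{enumerate}[(F1)]
\item For distinct $A,B\in F$ we have $d_{U_F}(S_A,S_B)\geq L$. For $B\in F$ and $x,y\in S_B$ we have $d_{U_F}(x,y)\leq2L+1$.
\item For $B\in F$ and $x\in B$ we have $\delta_B(x)\leq NM$.
\end{enumerate}
Since $L-2NM=M$, these imply that
\begin{equation}\label{eq:apart}
d_{U_F}(A,B)\geq M\quad\text{for distinct pieces $A,B\in F$.}
\end{equation}

A \defn{cell} is a tuple $(W;F_1,\dots,F_m)$ with $m\leq N$, where $W$ is the vertex set of a union of components of the free graph, $F_1,\dots,F_m$ are distinct families whose homes contain $W$, and every piece adjacent to $W$ is in one of these families. The cell is \defn{tidy} if, for each $i$ and each $B\in F_i$:
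\begin{enumerate}[(T1)]
\item every $x\in B$ with a neighbour in $W$ satisfies $\delta_B(x)\leq(N+1-i)M$;
\item every link to $B$ that lies in $W$ has cost at most $i(N+1)$.
\end{enumerate}
So when a family moves towards the front of the list, it gains room to grow, but its links must become cheaper.

Let $(W;F_1,\dots,F_m)$ be a cell in which every link in $W$ has cost at most $N(N+1)$. A \defn{phase} on this cell is a sequence of moves by old or new pieces of $F_1,\dots,F_m$, such that:
\begin{enumerate}[(P1)]
\item the seed of each new piece lies in $W$ and is consistent with (F1);
\item each move has a \defn{radius} $r\in[0,NM-\beta]$, and if the move is made by $B$, then its zone is $\{x\in W:\delta_B(x)\leq r\}$;
\item the radii of successive moves by the same piece increase by at least $\kappa$.
\end{enumerate}
The set $W$ is fixed throughout the phase, although some of its vertices stop being free.

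A \defn{lineage} of the phase is a sequence $\Lambda_0,\dots,\Lambda_\ell$ of links in $W$, where $\Lambda_0$ was present at the beginning of the phase or was created fresh during it, and each later $\Lambda_a$ was created during the phase as a child of $\Lambda_{a-1}$. Every link in $W$ that is present at some time in the phase is the last term of a lineage. The cost of $\Lambda_\ell$ exceeds that of $\Lambda_0$ by at most $\ell$.

The next lemma is the key to the proof.

\begin{lem}\label{lem:phase}
In a phase on $(W;F_1,\dots,F_m)$:
\begin{enumerate}[(a)]
\item every vertex $x$ added to a piece $B$ in a move of radius $r$ lies in $W$ and satisfies $\delta_B(x)\leq r+\beta$;
\item every lineage $\Lambda_0,\dots,\Lambda_\ell$ has $\ell\leq N$.
\end{enumerate}
In particular, \textup{(F1)} and \textup{(F2)} are maintained, every link in $W$ has cost at most $\rho$ at all times, and the vertices of $W$ that remain free form a cell with the same families.
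\end{lem}

\begin{proof}
We proceed by induction on the number of moves. Consider a move by $B$ of radius $r$, and assume the lemma for the preceding moves. By (b), every link in $W$ has cost at most $N(N+1)+N\leq\rho$ just before the move.

We first prove (a). The seed of $B$, if $B$ is new, and the vertices added by (M1) lie in the zone. The first vertex of a bridge was free before the move, so it lies in the zone or on an earlier bridge. A territory that meets $W$ lies in $W$, so by induction every bridge lies in $W$. Every bridge has cost at most $2\rho+1$, since we can go back along one link, across a region, and along another link.

Suppose there is a sequence of $N+1$ bridges, each starting on the previous one. They lead to distinct pieces, since $B$ is adjacent to $A$ once a bridge to $A$ has been added. These pieces are in $F_1,\dots,F_m$, so two of them, say $A$ and $A'$, are in the same family $F$. The ends of the two corresponding bridges are joined by a walk in $W$ of cost at most $(N+1)(2\rho+1)=\kappa$. Thus $d_{U_F}(A,A')\leq\kappa+2<M$, contradicting \eqref{eq:apart}. So every added vertex is reached from the zone through at most $N$ bridges, which gives (a). By (P2), property (F2) and hence \eqref{eq:apart} still hold after the move.

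Now suppose that (b) fails after the move, so there is a lineage $\Lambda_0,\dots,\Lambda_{N+1}$. Say $\Lambda_a$ is a link from $v_a$, and let
\[
Y:=V(\Lambda_0\cup R_{v_0}\cup R_{v_1}\cup\dots\cup R_{v_N})\subseteq W.
\]
By the definition of a child, $Y$ contains the vertices of $\Lambda_0,\dots,\Lambda_N$. The start of $\Lambda_0$ is in $R_{v_0}$, and consecutive regions in this list intersect. Hence $d_W(x,y)\leq N(N+1)+N+1=\rho$ for all $x,y\in Y$.

The links $\Lambda_1,\dots,\Lambda_{N+1}$ were created in $N+1$ different moves. In the move that created $\Lambda_a$, the moving piece took a vertex of $\Lambda_{a-1}$, and thus a vertex of $Y$. Two of these moves were made by pieces in the same family. By \eqref{eq:apart} they were made by the same piece $A$. Let $r'$ be the radius of the earlier move, and let $y\in Y$ be a vertex taken in that move. By (a), $\delta_A(y)\leq r'+\beta$. So every $x\in Y$ satisfies $\delta_A(x)\leq r'+\beta+\rho\leq r'+\kappa$. By (P3), the zone of the later move contains $Y$. By Lemma~\ref{lem:move}(b), that move creates no child of any of $\Lambda_0,\dots,\Lambda_N$, which is a contradiction.
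\end{proof}

We use two kinds of phase. The first removes a family from a tidy cell. In both of the following lemmas, $W'$ denotes the set of vertices in $W$ that are free after the phase.

\begin{lem}\label{lem:repair}
Let $(W;F_1,\dots,F_m)$ be a tidy cell in which no piece of $F_j$ is adjacent to $W$. Then there is a phase on $(W;F_1,\dots,F_{j-1},F_{j+1},\dots,F_m)$, creating no new piece, after which $(W';F_1,\dots,F_{j-1},F_{j+1},\dots,F_m)$ is tidy.
\end{lem}

\begin{proof}
Delete $F_j$ and renumber the remaining families as $F_1,\dots,F_{m-1}$. Call the pieces in $F_j,\dots,F_{m-1}$ \defn{active}. The index of an active family has dropped by 1. So by (T1), for each active $B\in F_i$, every vertex $x\in B$ with a neighbour in $W$ satisfies $\delta_B(x)\leq(N-i)M$.

The phase consists of rounds $n=1,\dots,N+1$. In round $n$, each active piece $B\in F_i$ makes one move, in any order, with radius
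\[
(N-i)M+n\kappa-\beta.
\]
Since $(N+1)\kappa=M$, conditions (P2) and (P3) hold. By Lemma~\ref{lem:phase}(a), after $n\geq0$ rounds,
\begin{equation}\label{eq:rounds}
\delta_B(x)\leq(N-i)M+n\kappa\quad\text{for every $x\in B$ with a neighbour in $W$.}
\end{equation}
Taking $n=N+1$ gives (T1) for the active pieces. The other pieces do not change and receive no new links, so (T1) and (T2) still hold for them.

It remains to prove (T2) for the active pieces. Let $\Lambda_\ell$ be a link in $W'$ to an active piece at the end of the phase, and let $\Lambda_0,\dots,\Lambda_\ell$ be its lineage. By Lemma~\ref{lem:phase}(b), $\ell\leq N$.

Suppose that $\Lambda_0$ is a link to an active piece and was present at the beginning of the phase. Then each $\Lambda_a$ is a link to an active piece. For $a<\ell$, the link $\Lambda_a$ is discarded in the same move that creates $\Lambda_{a+1}$. Since there are $N+1$ rounds, there is a round $n$ in which none of $\Lambda_1,\dots,\Lambda_\ell$ is created. So some $\Lambda_a$ is present throughout round $n$. Say it is a link to $B\in F_i$. By \eqref{eq:rounds}, its end $x$ satisfies
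\[
\delta_B(x)\leq(N-i)M+(n-1)\kappa+1\leq(N-i)M+n\kappa-\beta.
\]
So $x$ is in the zone of $B$ in round $n$. By Lemma~\ref{lem:move}(a), $\Lambda_a$ is discarded in that round, which is a contradiction.

Hence $\Lambda_0$ was created fresh during the phase, or is a link to a piece in $F_1\cup\dots\cup F_{j-1}$. Therefore $\Lambda_\ell$ has cost at most $\max\{1,(j-1)(N+1)\}+N\leq j(N+1)$, as required.
\end{proof}

The second kind of phase adds new pieces along a path.

\begin{lem}\label{lem:extend}
Let $(W;F_1,\dots,F_m)$ be a tidy cell with $W$ connected and $m\leq N-2$, and let $x,y\in W$. Let $F_{m+1}$ and $F_{m+2}$ be new empty families with home $W$. Then there is a phase on $(W;F_1,\dots,F_{m+2})$ after which $(W';F_1,\dots,F_{m+2})$ is tidy, and the union of the pieces in $F_{m+1}\cup F_{m+2}$ is connected and contains $x$ and $y$.
\end{lem}

\begin{proof}
Let $n:=d_W(x,y)$. Removing a closed subwalk does not increase the cost of a walk. So there is an $xy$-path $P$ in $G[W]$ of cost $n$. We split $P$ into consecutive vertex-disjoint subpaths $I_1,\dots,I_p$.

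If $n\leq L$, then let $p:=1$ and $I_1:=P$. Otherwise, write $P=P_1\cdots P_n$, where each $P_a$ lies in a region. For $z\in V(P)$, let $\iota(z)$ be the least $a$ with $z\in V(P_a)$. Then $\iota$ is non-decreasing along $P$ and takes every value in $\{1,\dots,n\}$. If $\iota(z)<\iota(z')$, then there is an $xy$-walk through $z$ and $z'$ of cost at most $\iota(z)+d_W(z,z')+n-\iota(z')+1$. Hence
\[
d_W(z,z')\geq\iota(z')-\iota(z)-1.
\]
Split $\{1,\dots,n\}$ into consecutive intervals, each with between $L+1$ and $2L+1$ elements. Let $I_a$ be the subpath on which $\iota$ takes values in the $a$-th interval.

In both cases, each $I_a$ has cost at most $2L+1$. The last vertex of $I_a$ is at $d_W$-distance at least $L$ from $I_1\cup\dots\cup I_{a-1}$. If $|a-b|\geq2$, then $d_W(I_a,I_b)\geq L$.

Create pieces $B_1,\dots,B_p$ in this order, each by one move of radius 0. Put $B_a$ into $F_{m+1}$ if $a$ is odd, and into $F_{m+2}$ if $a$ is even. The seed of $B_a$ is the longest final segment of $I_a$ whose vertices are all free when $B_a$ is created. By Lemma~\ref{lem:phase}(a), every vertex of an earlier piece $B_b$ is within $d_W$-distance $\beta<L$ of $I_b$. So the last vertex of $I_a$ is free at that time, and the seed is non-empty. The seeds satisfy (F1).

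Among $B_1,\dots,B_{a-1}$, only $B_{a-1}$ can meet $I_a$, and $B_{a-1}$ contains the last vertex of $I_{a-1}$. So for $a\geq2$, the vertex of $P$ just before the seed of $B_a$ is in $B_{a-1}$. Hence $B_1\cup\dots\cup B_p$ is connected. It contains $x$ and $y$.

The old pieces do not change and receive no new links. The new pieces satisfy (T1) since $\beta\leq M$. By Lemma~\ref{lem:phase}(b), every link to a new piece has cost at most $\max\{1,m(N+1)\}+N\leq(m+1)(N+1)$, which gives (T2).
\end{proof}

We now use the excluded minor to keep the list of families short. A \defn{cluster} is a set of pieces whose union is connected. Two clusters are \defn{disjoint} if they share no piece, and \defn{adjacent} if their unions are adjacent. These properties persist when pieces grow. A \defn{guard} for a cell is a sequence $C_1,\dots,C_s$ of pairwise disjoint clusters, with $0\leq s\leq t-1$, together with an assignment of each family of the cell to a cluster that contains it, such that:
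\begin{enumerate}[(G1)]
\item $C_1,\dots,C_{s-1}$ are pairwise adjacent;
\item at most $2t-2$ families are assigned to each cluster;
\item at most $2t-2-2\alpha$ families are assigned to $C_s$, where $\alpha$ is the number of indices $i<s$ for which $C_i$ is not adjacent to $C_s$.
\end{enumerate}
When $s=0$ we put $\alpha:=0$.

\begin{lem}\label{lem:fill}
Let $(W;F_1,\dots,F_m)$ be a tidy cell with a guard. Then there is a sequence of phases, adding only vertices of $W$ to pieces, after which no vertex of $W$ is free.
\end{lem}

\begin{proof}
We use induction on $(|W|,m)$, ordered lexicographically. There is nothing to prove if $W$ is empty.

Suppose that $G[W]$ is disconnected. Each component forms a tidy cell with the same families and the same guard. A move that takes vertices from only one component neither creates nor discards a link in another component, and the vertices it takes have no neighbours there. So we may apply induction to the components one at a time. Now assume that $W$ is connected.

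If some $F_j$ has no piece adjacent to $W$, then apply Lemma~\ref{lem:repair}. The resulting tidy cell has fewer families and the same guard, so we are done by induction.

Otherwise, every $F_j$ has a piece adjacent to $W$. Discard from the guard each cluster to which no family is assigned. The result is still a guard: if the last cluster is discarded, then the new value of $\alpha$ is 0 by (G1). Denote this guard by $C_1,\dots,C_s$. Each of its clusters is adjacent to $W$. By (G2), $m\leq(t-1)(2t-2)\leq N-2$, so Lemma~\ref{lem:extend} is applicable.

If $\alpha=0$, then $W$ and the unions of $C_1,\dots,C_s$ are the branch sets of a $K_{s+1}$ minor in $G$. Thus $s\leq t-2$. Apply Lemma~\ref{lem:extend} with an arbitrary vertex $x=y\in W$. Let $C_{s+1}$ be the set of new pieces, and assign the two new families to it. The new value of $\alpha$ is at most $t-2$, so (G3) holds and we have a guard.

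If $\alpha>0$, then choose $i<s$ such that $C_i$ is not adjacent to $C_s$. Apply Lemma~\ref{lem:extend} to a vertex $x\in W$ with a neighbour in a piece of $C_s$ and a vertex $y\in W$ with a neighbour in a piece of $C_i$. Add the new pieces to $C_s$, and assign the two new families to $C_s$. Then $C_s$ is still a cluster, and it is now adjacent to $C_i$. So $\alpha$ decreases, and again we have a guard.

In both cases $|W'|<|W|$, and we are done by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with the configuration that has no pieces. Apply Lemma~\ref{lem:fill} to the cell with $W=V(G)$, no families and the empty guard. At the end no vertex of $G$ is free, so every vertex of $H$ is claimed by (C1). Let $\PP$ be the partition of $H$ in which two vertices are in the same part when they are claimed by the same piece. The pieces are disjoint and connected, so (C2) implies that $H/\PP$ is a minor of $G$.

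Suppose that $u$ and $v$ are claimed by the piece $B$. When $v$ was claimed, $B$ met $T_v$, and each link from $v$ had cost at most $\rho$ by Lemma~\ref{lem:phase}. So a walk of cost at most $\rho$ joins $R_v$ to $B$, and the same holds for $u$. By (F1) and (F2), $R_u$ and $R_v$ are joined by a walk of cost at most $2\rho+2NM+2L+1$. Since $2\rho+2\leq M$,
\[
\dist_H(u,v)\leq2\rho+2NM+2L+2\leq3L=D_t.\qedhere
\]
\end{proof}

Theorem~\ref{thm:qi} follows from Theorem~\ref{thm:main} and \eqref{eq:qi}. We now deduce the other consequences.

\begin{proof}[Proof of Theorem~\ref{thm:string}]
Place a vertex at each end of a curve and at each intersection point, including self-intersections. Regard the arcs between consecutive vertices on a curve as edges, and delete loops and repeated edges. This gives a graph $G$ embedded in the surface. The vertices on each curve induce a connected subgraph of $G$, so the string graph is a region intersection graph over $G$. By Euler's formula, $G$ is $K_t$-minor-free for some $t\in O(\sqrt{g+1})$. Every minor of $G$ has Euler genus at most $g$, so the result follows from Theorem~\ref{thm:main}.
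\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}]
For $v\in V(X)$, let $R_v$ be the subgraph of $G$ induced by the vertices within distance $\lceil k/2\rceil$ of $\phi(v)$. Let $H$ be the intersection graph of these regions. Then $X$ is a spanning subgraph of $H$, and $\dist_G(\phi(u),\phi(v))\leq k+1$ for every edge $uv$ of $H$. So the partition of $H$ given by Theorem~\ref{thm:main} has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
We may assume that $\Delta\geq2$. In a graph of maximum degree at most $\Delta$, a set of vertices at pairwise distance at most $D$ has at most $\Delta^{D+1}$ elements. So (a) follows from Theorem~\ref{thm:string}, and (b) follows from Theorem~\ref{thm:lipschitz} with $X=G^k$ and $\phi$ the identity. For (c), replace each crossing in the drawing by a new vertex. The resulting graph $G$ has Euler genus at most $g$ and maximum degree at most $\max\{\Delta,4\}$. The given graph is contained in $G^{k+1}$, so (c) follows from (b).
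\end{proof}

We finish with the construction for graphs of unbounded degree.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $k:=34\binom{1025}{2}$. Given $c$, let $p:=32^{2c+2}$. A \defn{block of level $i$} is an interval $[a32^i,(a+1)32^i]\subseteq[0,p]$ with $a$ an integer. If $i\geq2$, then the \defn{window} of the block consists of the 1025 multiples of $32^{i-2}$ in it.

Place vertices $x_0,\dots,x_p$ in this order on a horizontal line. Join $x_a$ to $x_b$ by a semicircle above the line whenever $a$ and $b$ are distinct elements of a common window. Suppose that edges from two windows cross. Then one of the two blocks contains the other, and the smaller block has a point of the larger block's window in its interior. So their levels differ by at most 1. Each block is related in this way to at most 34 blocks, including itself. Hence each edge has at most $k$ crossings. Perturb the edges so that no three cross at a point.

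Below the line, place grids $\Gamma_0,\dots,\Gamma_p$ from left to right, and below them place a vertex $o$. The grid $\Gamma_a$ has $n_a$ rows and $n_a$ columns, where
\[
m_a:=c\,(p+2+n_0^2+\dots+n_{a-1}^2)+1,\qquad n_0:=m_0,\qquad n_a:=m_an_{a-1}\quad(a\geq1).
\]
Join every vertex in the top row of $\Gamma_a$ to $x_a$, and every vertex in its bottom row to $o$. For $a\geq1$, split the left column of $\Gamma_a$ into $n_{a-1}$ intervals of $m_a$ vertices. Join the $i$-th vertex in the right column of $\Gamma_{a-1}$ to every vertex in the $i$-th interval. All these edges can be drawn without crossings, so the resulting graph $G$ is $k$-planar.

Suppose that $G$ has a partition into parts of size at most $c$ whose quotient $Q$ is planar. Let $O$ be the part containing $o$. Call a vertex of $\Gamma_a$ \defn{dirty} if its part contains $o$, some $x_b$, or a vertex of $\Gamma_0\cup\dots\cup\Gamma_{a-1}$. Fewer than $m_a$ vertices of $\Gamma_a$ are dirty. So for $a=0,\dots,p$ in turn, we can choose a row and a column of $\Gamma_a$ with no dirty vertex, such that for $a\geq1$ the left end of the row is adjacent to the right end of the row chosen in $\Gamma_{a-1}$.

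Let $X_a$ be the set of parts that meet the chosen row or column of $\Gamma_a$. The sets $X_0,\dots,X_p$ are pairwise disjoint and connected in $Q$, and they avoid $O$ and the parts containing $x_0,\dots,x_p$. Each $X_a$ is adjacent to $O$, to the part containing $x_a$, and to $X_{a-1}$ if $a\geq1$. Identify each $x_a$ with its index $a$. Since $Q$ has no $K_{3,3}$ minor:
\begin{itemize}
\item[$(\ast)$] for distinct parts $A,B\neq O$, there are no three pairwise disjoint subintervals of $[0,p]$ that each meet both $A$ and $B$.
\end{itemize}

There are $32^c>2c$ blocks of level $c+2$, and each index lies in at most two of them. So one of them, say $J_{c+2}$, avoids $O$. Consider a block $J\subseteq J_{c+2}$ of level $i\geq2$. Its window is a clique in $G$, so it meets at most four parts. Call two consecutive elements of the window a \defn{change} if they lie in different parts. By $(\ast)$, each pair of parts accounts for at most four changes, since the first, third and fifth of five changes would span disjoint intervals. So there are at most 24 changes. Hence one of the 32 blocks of level $i-1$ in $J$ contains no change.

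Repeating this gives blocks $J_{c+2}\supset J_{c+1}\supset\dots\supset J_1$, where $J_i$ has level $i$, and for $i\leq c+1$ all multiples of $32^{i-1}$ in $J_i$ lie in one part $A_i$. For $2\leq i\leq c+1$, the ends of $J_{i-1}$ lie in both $A_{i-1}$ and $A_i$. So $A_1=\dots=A_{c+1}$. For each $i\in\{1,\dots,c+1\}$, this part contains an index that is divisible by $32^{i-1}$ but not by $32^i$. It therefore has more than $c$ vertices, which is a contradiction.
\end{proof}

\end{document}
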